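\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\mathrm{reg}}

\title{Flatness of pseudoeffective sheaves via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 32U05, 14E30}
\keywords{stable sheaves, positivity of vector bundles, singular metrics}

\begin{document}

\begin{abstract}
We give a short proof of the H\"oring--Peternell flatness criterion for pseudoeffective reflexive sheaves with stable symmetric powers. The main step is the maximum principle for subharmonic functions, applied on a dense leaf of a flat projective bundle over a curve.
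\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\sE$ be a stable reflexive sheaf of slope zero on a normal complex projective variety $X$. By the theorems of Mehta--Ramanathan \cite{MR84} and Narasimhan--Seshadri \cite{NS65}, it is unitary flat along a general complete intersection curve of high degree. Usually these flat structures do not come from a flat structure on $X$. H\"oring and Peternell found conditions that force $\sE$ to be flat, and thereby completed the proof of the Beauville--Bogomolov decomposition for klt varieties. The purpose of this paper is to give a simple proof of their theorem.

\begin{theorem} \label{thm:main}
Let $(X,H)$ be a normal polarised projective variety of dimension $n \geq 2$, smooth in codimension two. Let $\sE$ be a pseudoeffective reflexive sheaf on $X$ (cf.\ Definition \ref{def:psef}) with $c_1(\sE) \cdot H^{n-1}=0$, all of whose reflexive symmetric powers $S^{[l]}\sE$ are $H$-stable. Then
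$$
c_1(\sE)^2 \cdot H^{n-2} = c_2(\sE) \cdot H^{n-2} = 0.
$$
If $X$ is klt, it has a finite Galois cover $\nu: \tilde X \to X$, \'etale in codimension one, on which $\nu^{[*]}\sE$ is locally free and numerically flat, with $c_2(\nu^{[*]}\sE)=0$. If $X$ is smooth, one can take $\tilde X = X$.
\end{theorem}

This contains \cite[Thm.1.1]{HP19}, where it is also assumed that $X$ is $\mathbb Q$-factorial and that the algebraic holonomy group of $\sE$ is connected. Only the proof is claimed to be new: Langer \cite{Lan26} has recently shown that the stability of $S^{[2]}\sE$ already suffices.

We know of two earlier methods. The first goes back to work of Nakayama \cite[IV, \S 4]{Nak04} and Druel \cite[Thm.6.1]{Dru18} in small rank. In \cite{HP19} it consists of an induction on the codimension of the components of the restricted base locus of the tautological class. An intersection inequality for asymptotic multiplicities is played against a positivity theorem for subvarieties of projective bundles over curves. This method is surveyed in \cite[Sect.7]{Gue25} and extended to other homogeneous fibrations in \cite{Lan26}. The second method, due to Campana--Cao--P\u{a}un \cite{CCP19}, treats manifolds, including K\"ahler ones. It controls the multiplier ideals of a singular metric on the tautological bundle by $L^2$ estimates and the positivity of direct images. It then appeals to a flatness theorem for sheaves with almost semipositive singular metrics.

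Like \cite{CCP19}, we restrict a singular metric to a complete intersection curve. Our observation is that its singularities need not be estimated, since over a suitable curve there is only one such metric:

\begin{proposition} \label{prop:curve}
Let $\sE$ be a vector bundle of degree zero on a smooth projective curve $C$, all of whose symmetric powers are stable. Then every semipositive singular metric on $\sO_{\PP(\sE)}(1)$ is a constant multiple of the metric induced by the flat unitary structure of $\sE$. In particular it has no poles.
\end{proposition}

The logarithm of the quotient of the two metrics is subharmonic along the leaves of the flat structure. It is therefore constant on a leaf through a point where it is maximal, and Schur's orthogonality relations show that this leaf is dense. On a surface, the absence of poles over one ample curve implies at once that $\sE$ is nef.

Thus base loci, asymptotic multiplicities, multiplier ideals and positivity of direct images all drop out of the proof, and no classification of holonomy groups is needed. For the vanishing of the Chern numbers we quote the Narasimhan--Seshadri theorem, the restriction theorem of Balaji--Koll\'ar (also used in \cite{HP19}), Demailly's description of pseudoeffective line bundles, and the Chern class inequalities for nef bundles. As in \cite{HP19}, the cover $\nu$ is then supplied by the theory of stable sheaves with vanishing Chern numbers.

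\subsection{Origin of the ideas}
The plan of proving nefness on a complete intersection surface is taken from \cite{Dru18, HP19}. In rank two, the bundles of Proposition \ref{prop:curve} are those of Mumford's example \cite[I, Ex.10.6]{Har70}, whose foliation and smooth semipositive metric are discussed by Eckl \cite[Sect.4.2]{Eck04}. Combining dense leaves with the maximum principle is a classical device, familiar from Grauert's pseudoconvex domains without non-constant holomorphic functions \cite{Gra63}. The integral identity in Lemma \ref{lem:orbit} is standard in the theory of projective designs.

\section{Notation, classical results and proof of Proposition \ref{prop:curve}}

All varieties are irreducible and defined over $\mathbb C$. Stability means slope stability, and Chern classes have rational coefficients. For a reflexive sheaf $\sE$ on a normal variety $X$ we write $S^{[l]}\sE = (S^l\sE)^{**}$ and $\nu^{[*]}\sE = (\nu^*\sE)^{**}$. We let $X_0$ be the set of smooth points of $X$ at which $\sE$ is locally free. The fibre of $\sE$ at $x \in X_0$ is denoted by $E_x$, and the restriction to a subvariety $Y \subset X_0$ by $\sE_Y$.

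If $X$ is smooth in codimension two, then $X \setminus X_0$ has codimension at least three. In this case
$$
c_2(\sE)\cdot H^{n-2} = m^{2-n}\, c_2(\sE_S), \qquad c_1(\sE)^2\cdot H^{n-2} = m^{2-n}\, c_1(\sE_S)^2,
$$
where $mH$ is very ample and $S \subset X_0$ is a smooth complete intersection of $n-2$ members of $|mH|$. Any such surface can be used, since they form a smooth family over a connected base.

\begin{definition}[{\cite[Defn.2.1]{HP19}}] \label{def:psef}
A reflexive sheaf $\sE$ on a normal polarised projective variety $(X,H)$ is \emph{pseudoeffective} if there is a sequence of non-zero sections
$$
s_k \in H^0(X, S^{[i_k]}\sE \otimes H^{\otimes j_k}), \qquad i_k>0, \quad j_k \geq 0, \quad j_k/i_k \to 0.
$$
\end{definition}

\subsection{Singular metrics}
Let $L$ be a line bundle on a connected complex manifold $Y$. A \emph{semipositive singular metric} $h$ on $L$ is given in each local frame $e$ by $|e|_h = \exp(-\varphi)$, where $\varphi$ is plurisubharmonic and locally integrable. In particular $\varphi$ is defined at every point and upper semicontinuous, with values in $[-\infty,\infty)$. The points where $\varphi=-\infty$ are the \emph{poles} of $h$. We need two standard facts.
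\begin{enumerate}
\item[(M1)] If $Y$ is projective and $c_1(L)$ is a limit of classes of effective $\mathbb Q$-divisors, then $L$ has a semipositive singular metric \cite[Prop.4.2]{Dem92}.
\item[(M2)] Let $f: Z \to Y$ be a holomorphic map from a connected manifold. If some point of $f(Z)$ is not a pole of $h$, then $f^*h$ is a semipositive singular metric. If in addition $Z$ is a compact curve, then $\deg f^*L \geq 0$, this degree being the mass of the curvature of $f^*h$.
\end{enumerate}

For a vector bundle $\sE$ on a manifold, $\PP(\sE)$ is the bundle of lines in $\sE^*$. We denote its projection by $\pi$ and set $\zeta = c_1(\sO_{\PP(\sE)}(1))$. Away from their zero sections, the total spaces of $\sO_{\PP(\sE)}(-1)$ and $\sE^*$ coincide. So a semipositive singular metric $h$ on $\sO_{\PP(\sE)}(1)$ defines a function
\begin{equation} \label{eq:psi}
\psi(v) = \log |v|_{h^*}, \qquad v \in \sE^*, \ v \neq 0.
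\end{equation}
Locally $\psi(te^*) = \log|t| + \varphi$. Hence $\psi$ is plurisubharmonic, and $\psi(tv) = \log|t| + \psi(v)$ for $t \in \mathbb C^*$.

\subsection{Stability and restriction to curves}
We recall two theorems.

\begin{theorem}[{\cite[Sect.12]{NS65}}] \label{thm:NS}
On a smooth projective curve, every stable bundle of degree zero is defined by a unitary representation of the fundamental group. The bundle defined by a unitary representation is stable if and only if the representation is irreducible.
\end{theorem}

We call the image of this representation the \emph{monodromy group} of the bundle.

\begin{theorem}[{\cite[Thm.20]{BK08}}] \label{thm:BK}
Let $(X,H)$ be a normal polarised projective variety of dimension $n\geq 2$, let $\sE$ be an $H$-stable reflexive sheaf of slope zero, and let $x \in X_0$. There is an algebraic subgroup $H_x(\sE) \subset \mathrm{GL}(E_x)$, the holonomy group, with the following properties.
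\begin{enumerate}[(a)]
\item Let $m \gg 0$ and let $D_1, \dots, D_{n-1} \in |mH|$ be very general among the divisors through $x$. Then $\sE$ is stable on the smooth curve $C = D_1 \cap \dots \cap D_{n-1} \subset X_0$, and the monodromy group of $\sE_C$ is Zariski dense in $H_x(\sE)$.
\item The $H_x(\sE)$-invariant subspaces of $E_x^{\otimes l}$ are exactly the fibres at $x$ of the direct summands of $(\sE^{\otimes l})^{**}$.
\end{enumerate}
\end{theorem}

We use this only through a well-known consequence: one curve serves for all symmetric powers.

\begin{corollary} \label{cor:restriction}
In the situation of Theorem \ref{thm:BK}, if all the sheaves $S^{[l]}\sE$ are $H$-stable, then all the bundles $S^l\sE_C$ are stable.
\end{corollary}

\begin{proof}
Let $W \subset S^lE_x \subset E_x^{\otimes l}$ be a non-zero subspace invariant under the monodromy group. By (a) and (b) it is the fibre of a direct summand $\sF$ of $(\sE^{\otimes l})^{**}$. The latter sheaf is semistable of slope zero, hence so is $\sF$. The symmetrisation map $\sF \to S^{[l]}\sE$ is non-zero at $x$ and its target is stable of slope zero, so it is generically surjective. Thus $\dim W = \rk \sF \geq \dim S^lE_x$. This shows that $S^lE_x$ is irreducible, and Theorem \ref{thm:NS} applies.
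\end{proof}

\subsection{Dense leaves in projectivised bundles}

\begin{lemma} \label{lem:orbit}
Let $V$ be a Hermitian vector space of dimension $r$, and let $G \subset \mathrm U(V)$ be a subgroup that acts irreducibly on $S^lV$ for all $l$. Then every $G$-orbit in the space of lines of $V$ is dense for the Euclidean topology.
\end{lemma}

\begin{proof}
Let $K$ be the closure of $G$ in $\mathrm U(V)$, with Haar probability measure $dg$. Given unit vectors $v,w \in V$, set $\theta = \max_{g \in K} |\langle gv,w\rangle| \leq 1$. Schur's orthogonality relation for the unit vectors $v^{\otimes l}, w^{\otimes l}$ of the irreducible representation $S^lV \subset V^{\otimes l}$ gives
$$
\theta^{2l} \geq \int_K |\langle gv,w\rangle|^{2l}\, dg = \frac{1}{\dim S^lV} \geq \frac{1}{(l+1)^{r}}.
$$
Letting $l \to \infty$ we find $\theta=1$. So some $g \in K$ maps $\mathbb Cv$ to $\mathbb Cw$.
\end{proof}

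\begin{proof}[Proof of Proposition \ref{prop:curve}]
Let $\tilde C \to C$ be the universal cover. By Theorem \ref{thm:NS} we have
$$
\sE^* = (\tilde C \times V)/\pi_1(C)
$$
for a unitary representation $V$. Each $S^lV$ is irreducible, because $S^l(\sE^*) \simeq (S^l\sE)^*$ is stable. Denote by $\|\cdot\|$ the flat norm on $\sE^*$. For a unit vector $v \in V$, we call the image of $\tilde C \times \{v\}$ in $\PP(\sE)$ a \emph{leaf}. A leaf meets each fibre of $\pi$ in an orbit of $\pi_1(C)$, so by Lemma \ref{lem:orbit} it is dense in $\PP(\sE)$.

Let $h$ be a semipositive singular metric on $\sO_{\PP(\sE)}(1)$, and let $\psi$ be the function \eqref{eq:psi}. The difference
$$
u = \psi - \log \|\cdot\|
$$
is invariant under scaling, so it is an upper semicontinuous function on the compact manifold $\PP(\sE)$. It attains its maximum $M \in \mathbb R$ at the image of some point $(z_0,v_0) \in \tilde C \times V$ with $\|v_0\|=1$. On the leaf through this point, $u$ is given by
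$$
\tilde C \ni z \longmapsto \psi(z,v_0).
$$
This function is subharmonic and has a maximum at $z_0$, so it is constant. The closed set $\{u \geq M\}$ therefore contains a dense leaf, and $u \equiv M$.
\end{proof}

\section{Pseudoeffective sheaves with stable symmetric powers}

\subsection{The case of surfaces}

\begin{proposition} \label{prop:surface}
Let $(S,H)$ be a smooth polarised projective surface. Let $\sE$ be a pseudoeffective vector bundle on $S$ with $c_1(\sE)\cdot H=0$, all of whose symmetric powers are $H$-stable. Then $\sE$ is nef and $c_1(\sE)^2=c_2(\sE)=0$.
\end{proposition}

\begin{proof}
The sections $s_k$ of Definition \ref{def:psef} define effective $\mathbb Q$-divisors on $\PP(\sE)$ whose classes $\zeta + \frac{j_k}{i_k}\pi^*H$ converge to $\zeta$. By (M1) there is a semipositive singular metric $h$ on $\sO_{\PP(\sE)}(1)$. Choose a point $p \in \PP(\sE)$ that is not a pole. Corollary \ref{cor:restriction} yields a smooth ample curve $C \subset S$ through $\pi(p)$ such that all the $S^l\sE_C$ are stable. By (M2) we can restrict $h$ to $\pi^{-1}(C)=\PP(\sE_C)$, and Proposition \ref{prop:curve} shows that \emph{no point of $\pi^{-1}(C)$ is a pole of $h$}.

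Let $\Gamma \subset \PP(\sE)$ be an irreducible curve. If $\Gamma$ lies in a fibre of $\pi$, then $\zeta\cdot\Gamma>0$. Otherwise the curve $\pi(\Gamma)$ meets the ample curve $C$, so $\Gamma$ contains a point that is not a pole. Applying (M2) to the normalisation of $\Gamma$ gives $\zeta\cdot\Gamma \geq 0$. Hence $\sE$ is nef.

A nef bundle on a smooth projective surface satisfies $0 \leq c_2(\sE) \leq c_1(\sE)^2$ \cite[Thm.2.5]{DPS94}. Since $c_1(\sE)\cdot H=0$, the Hodge index theorem gives $c_1(\sE)^2 \leq 0$. So both numbers vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

{\em Step 1. Vanishing of the Chern numbers.}
Each section $s_k$ of Definition \ref{def:psef} vanishes on a proper Zariski closed subset of $X_0$. Choose $x \in X_0$ outside these countably many subsets. Take $D_1,\dots,D_{n-1} \in |mH|$ through $x$ as in Theorem \ref{thm:BK}, with $mH$ very ample, and set
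$$
S = D_1\cap\dots\cap D_{n-2}, \qquad C = S \cap D_{n-1}.
$$
Since $X\setminus X_0$ has codimension at least three, Bertini's theorem shows that $S$ is a smooth connected surface contained in $X_0$. We have $c_1(\sE_S)\cdot H=0$. None of the $s_k$ vanishes at $x \in S$, so $\sE_S$ is pseudoeffective.

The bundles $S^l\sE_S$ are $H$-stable. Indeed, a non-zero proper saturated subsheaf $\sF\subset S^l\sE_S$ is reflexive, hence locally free. As its quotient is torsion-free, it restricts to a subsheaf $\sF_C\subset S^l\sE_C$. By Corollary \ref{cor:restriction} we get $m\,c_1(\sF)\cdot H=\deg\sF_C<0$.

Proposition \ref{prop:surface} now gives $c_1(\sE_S)^2=c_2(\sE_S)=0$, which is the first assertion of the theorem.

\smallskip
{\em Step 2. The cover.}
This step is standard and does not involve pseudoeffectivity. For a projective klt variety $X$ the following two results are known.
\begin{itemize}
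\item If $\sE$ is an $H$-stable reflexive sheaf with $\mathrm{ch}_1(\sE)\cdot H^{n-1}=\mathrm{ch}_2(\sE)\cdot H^{n-2}=0$, then $\sE|_{X_{\reg}}$ is locally free and, as a holomorphic bundle, is defined by a unitary representation of $\pi_1(X_{\reg})$ \cite[Thm.1.1]{LT18}. The orbifold Chern numbers used there are the ordinary ones when $X$ is smooth in codimension two.
\item There is a finite Galois cover $\nu:\tilde X\to X$, \'etale in codimension one and with $\tilde X$ normal, such that $\pi_1(\tilde X_{\reg})\to\pi_1(\tilde X)$ induces an isomorphism of profinite completions \cite[Thm.1.5]{GKP16}.
\end{itemize}
By Step 1 the first result applies to $\sE$. A unitary flat bundle has vanishing Chern classes, and it is numerically flat, i.e.\ both it and its dual are nef. This settles the case where $X$ is smooth.

In general we extend the flat bundle as in \cite{GKP16}. The open set $U=\nu^{-1}(X_{\reg})$ is smooth by purity of the branch locus. Its complement has codimension at least two, so $\pi_1(U)=\pi_1(\tilde X_{\reg})$. On $U$ the sheaf $\nu^{[*]}\sE$ is defined by a unitary representation $\rho$. The map $\pi_1(U)\to\pi_1(\tilde X)$ is surjective because $\tilde X$ is normal, and by the choice of $\nu$ its kernel dies in every finite quotient of $\pi_1(U)$. The image of $\rho$ is a finitely generated linear group, hence residually finite by Malcev's theorem. Therefore $\rho$ factors through $\pi_1(\tilde X)$ and defines a unitary flat bundle on $\tilde X$. This bundle agrees with $\nu^{[*]}\sE$ on $U$, so the two are isomorphic by reflexivity and GAGA. \qed

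\end{document}
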